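# Large deviations for stationary solutions of equations with infinite delay, without contraction and with infinitely many attractors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Tang proved a small-noise large deviation principle (LDP) for stationary solutions of globally contracting stochastic equations with infinite delay. For noise of full rank we remove contraction. The LDP holds whenever the space of Freidlin–Wentzell equivalence classes has zero length, and this space may be uncountable. The condition holds for all dissipative scalar monotone feedback equations and all dissipative planar diffusions. It cannot be dropped: we construct a diffusion in $\mathbb R^3$ with additive noise whose invariant measures satisfy no LDP. For arbitrary noise we prove the Liu–Tang theorem under the optimal condition on its constants.

## 1. Introduction

Fix $r>0$. Let $C_r$ be the space of continuous $\phi:(-\infty,0]\to\mathbb R^d$ for which $e^{r\tau}\phi(\tau)$ has a limit at $-\infty$, with norm $\|\phi\|=\|\phi\|_r=\sup_\tau e^{r\tau}|\phi(\tau)|$. Write $x_t(\tau)=x(t+\tau)$, so that $\|x_s\|\le e^{r(t-s)}\|x_t\|$ for $s\le t$. We study
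$$dX(t)=b(X_t)\,dt+\sqrt\varepsilon\,\sigma(X_t)\,dW(t),\qquad b:C_r\to\mathbb R^d,\quad \sigma:C_r\to\mathbb R^{d\times m}.\tag{1}$$
A *stationary solution* is an adapted solution on all of $\mathbb R$, on some filtered space, whose law is shift invariant. The laws of $X_0$ are exactly the invariant measures on $C_r$. A stationary solution is *strong* if it is adapted to the noise and covariant under the Wiener shift.

### Previous results

Liu and Tang [1] assume that $b$ is Lipschitz on bounded sets and that, with $\Delta=\phi-\psi$,
$$\langle\Delta(0),b(\phi)-b(\psi)\rangle\le-\lambda_1|\Delta(0)|^2+\lambda_2\!\int|\Delta|^2d\mu_1,\qquad|\sigma(\phi)-\sigma(\psi)|^2\le\lambda_3\!\int|\Delta|^2d\mu_2.$$
Here the $\mu_i$ are probability measures with $\mu_i^{(2r)}:=\int e^{-2r\tau}\mu_i(d\tau)<\infty$. Call these assumptions (H). Under the further condition
$$2\lambda_1>2\lambda_2\mu_1^{(2r)}+\lambda_3\mu_2^{(2r)},\tag{2}$$
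they prove an LDP for the strong stationary solutions, in the topology of convergence of each segment in $C_r$. These assumptions force a single globally attracting equilibrium.

The later results [2, 3] for SPDEs also use contraction. Bai, Feng and Zhao [4] remove contraction but keep a single globally attracting equilibrium. Liu, Lu, Shi and Wang [5] prove an upper bound for nontrivial attractors, and the matching lower bound when the attractor is a point.

With several attractors, the LDP for invariant measures is known in the following settings.

- Freidlin and Wentzell [6, Ch. 6] treat nondegenerate diffusions with finitely many equivalence classes. See [7] for the weak KAM interpretation.
- Martirosyan [8] treats a wave equation with finitely many equilibria.
- Puhalskii [9] treats general processes with a locally finite set of equilibria. He assumes exact controllability between nearby states. This fails on $C_r$, because a control cannot alter the past.

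### What is new

Theorem A gives the full LDP for (1) with neither contraction nor a finiteness assumption on the dynamics. Corollary B makes it unconditional for large classes of equations. Theorem C replaces (2) by the optimal condition $\lambda_1>\lambda_2$. All three hold in a stronger topology than that of [1]. Theorem D shows that no unconditional LDP exists. To my knowledge, Theorems A and D are new even without delay.

The compactness method and the use of flux balance across cuts come from [9]. The zero-length condition comes from Aubry–Mather theory [10]. Other borrowed ideas are credited where they are used.

## 2. Results

The standing assumptions are:

**(A1)** $b$ and $\sigma$ are Lipschitz on bounded sets.

**(A2)** For some $a_0$ and $a_1>a_2\ge0$,
$$\langle\phi(0),b(\phi)\rangle\le a_0-a_1|\phi(0)|^2+a_2\|\phi\|^2,\qquad|\sigma(\phi)|\le a_0(1+\|\phi\|).$$

Fix any $\gamma>0$. Let $\mathcal X$ be the separable Banach space of continuous $x:\mathbb R\to\mathbb R^d$ with $x(t)=o(|t|^\gamma)$ at infinity, normed by $\sup_t|x(t)|/(1+|t|)^\gamma$. Each map $x\mapsto x_t\in C_r$ is continuous. So an LDP in $\mathcal X$ implies one in the path space of [1], and one for the invariant measures.

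By Lemma 3 below, stationary solutions exist for small $\varepsilon$, and all of them lie in $\mathcal X$. From now on $X^\varepsilon$ is *any* family of stationary solutions.

For an interval $I$, the action is
$$S_I(x)=\inf\Big\{\tfrac12\int_I|v|^2:\ \dot x=b(x_t)+\sigma(x_t)v\ \text{ on }I\Big\},\qquad S=S_{\mathbb R}.\tag{3}$$
When finite, the infimum is attained at $v=\sigma^+(\dot x-b)$, where $\sigma^+$ is the pseudoinverse. The action is additive in $I$. Put
$$\mathcal B_M=\{x\text{ bounded}:S(x)\le M\},\qquad\mathcal B=\bigcup_M\mathcal B_M,\qquad\mathcal K_M=\{x_0:x\in\mathcal B_M\}.$$
The set $\mathcal K=\mathcal K_0$ is compact and carries the noiseless flow. For $\phi,\psi\in\mathcal K$ define
$$Q(\phi,\psi)=\lim_{\delta\downarrow0}\ \inf\{S_{[0,T]}(x):\ x\in\mathcal B,\ x_0=\phi,\ T\ge1/\delta,\ \|x_T-\psi\|<\delta\}.$$
Consider the condition

**(N)** $\sigma(\phi)$ has rank $d$ for every $\phi$.

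Under (N), Lemma 7 shows that $\varrho(a,a')=Q(a,a')+Q(a',a)$ is a pseudometric on $\mathcal A=\{a\in\mathcal K:Q(a,a)=0\}$. Its metric quotient $\mathcal M$ is compact. We call the points of $\mathcal M$ *classes*. For $x\in\mathcal B$, all limit points of $x_t$ as $t\to-\infty$ lie in one class, denoted $x^-$.

For $w:\mathcal M\to[0,\infty)$ write
$$\Lambda_w(\mathcal M_1,\mathcal M_2)=\inf\{w(a)+Q(a,a'):a\in\mathcal M_1,\ a'\in\mathcal M_2\}.$$
Call $w$ *balanced* if:

- $\min w=0$ and $w(a')\le w(a)+Q(a,a')$ for all $a,a'$;
- $\Lambda_w(\mathcal M_1,\mathcal M_2)=\Lambda_w(\mathcal M_2,\mathcal M_1)$ for every partition of $\mathcal M$ into two nonempty closed sets.

For a finite set $F\subset\mathcal M$ and $i\in F$, let $T_F(i)$ be the least total $Q$-cost of a spanning tree of $F$ directed towards $i$. Put
$$w_F(a)=\min_{i\in F}\{T_F(i)+Q(i,a)\}-\min T_F.$$
We write $\mathcal H^s$ for Hausdorff measure.

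**Theorem A.** Assume (A1), (A2) and (N).

(a) Every sequence $\varepsilon_n\to0$ has a subsequence along which $X^\varepsilon$ satisfies the LDP in $\mathcal X$, at speed $1/\varepsilon$, with good rate function
$$J(x)=w(x^-)+S(x)\ \text{ on }\mathcal B,\qquad J=\infty\ \text{ off }\mathcal B,\tag{4}$$
for some balanced $w$.

(b) Suppose also that
$$\mathcal H^1(\mathcal M,\varrho)=0.\tag{Z}$$
Then there is exactly one balanced $w$, and the whole family satisfies the LDP with rate (4). Moreover $w_{F_n}\to w$ uniformly whenever $F_n$ is a finite $\delta_n$-net of $\mathcal M$ and $\delta_n\to0$.

**Corollary B.** Assume (A1), (A2) and (N). Then (Z), and hence the LDP, holds in each of the following cases.

(a) There are a set $E\subset C_r$ with $\mathcal H^2(E)=0$ and countably many $\omega$-limit sets of the flow on $\mathcal K$ such that every minimal set meets $E$ or one of these limit sets.

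(b) $d=1$ and $b(\phi)=f(\phi(0),\phi(-1))$, where $f\in C^2$ and $\partial_2f$ never vanishes.

(c) $d\le2$, and $b,\sigma$ depend only on $\phi(0)$.

For example, (b) covers $dX=(-X(t)+k\tanh X(t-1))\,dt+\sqrt\varepsilon\,dW$ for every $k\ne0$, including the bistable and oscillatory regimes.

**Theorem C (arbitrary noise).**

(a) Assume (A1) and (A2). Assume also that for each $v\in L^2(\mathbb R)$ the equation in (3) has at most one bounded solution on $\mathbb R$. Then $X^\varepsilon$ satisfies the LDP in $\mathcal X$ with good rate function equal to $S$ on $\mathcal B$ and to $\infty$ elsewhere.

(b) Assume only (H) and $\lambda_1>\lambda_2$. For small $\varepsilon$ there is a strong stationary solution, pathwise unique among solutions with $\sup_t\mathbb E\|X_t\|^2<\infty$. It satisfies the LDP in (a).

The pull-back skeleton of [1] is the bounded solution of the controlled equation. So the rate function in (b) is that of [1], and (b) contains their stationary LDP.

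The condition $\lambda_1>\lambda_2$ is optimal. For $b(\phi)=\phi(-1)-\phi(0)$ and $\sigma=1$, (H) holds with $\lambda_1=\lambda_2=\frac12$. But $X(t)+\int_{t-1}^tX(s)\,ds$ has the increments of $\sqrt\varepsilon W$, so no stationary solution exists.

**Theorem D.** There is a globally Lipschitz $b:\mathbb R^3\to\mathbb R^3$ with $b(z)=-2z+O(1)$ such that the invariant measures of $dX=b(X)\,dt+\sqrt\varepsilon\,dW$ satisfy no LDP at speed $1/\varepsilon$.

Thus (Z) cannot be omitted from Theorem A(b), and the dimension in Corollary B(c) is sharp.

## 3. A priori bounds

The first lemma is a stochastic form of Halanay's inequality. It uses a function of a process and its running maximum, in the manner of Azéma and Yor.

**Lemma 1.** Let $\alpha>\beta\ge0$. There are an integer $q\ge2$ and $c>0$ with the following property. Let $Y\ge0$ be continuous and adapted, and let
$$N(t)=\sup_{s\le t}e^{-2r(t-s)}Y(s)$$
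be positive and finite at time $t_0$. Suppose that after $t_0$, $Y$ is an Itô process with drift at most $-\alpha Y+\beta N+hN$, where $h=h(t)\ge0$, and with quadratic variation rate at most $kN^2$. Then
$$F=\log N+q^{-1}(Y/N)^q\in[\log N,\log N+1]$$
has drift at most $-4c+h+qk/2$ and quadratic variation rate at most $k$.

*Proof.* The process $e^{2rt}N$ is the running maximum of $e^{2rt}Y$. Hence $dN+2rN\,dt$ is a positive measure carried by $\{Y=N\}$. With $u=Y/N$, the derivative $\partial_NF=(1-u^q)/N$ vanishes on that set. Itô's formula gives the bound on the quadratic variation, and shows that the drift is at most
$$\big[-2r(1-u^q)+u^{q-1}(\beta-\alpha u)\big]+h+qk/2.$$
Fix $u_0\in(\beta/\alpha,1)$. The bracket is negative on $[u_0,1]$. For large $q$ it is also negative on $[0,u_0]$. Let $-4c$ be its maximum on $[0,1]$. ∎

Consider the controlled equation
$$dX=(b(X_t)+\sigma(X_t)v)\,dt+\sqrt\varepsilon\,\sigma(X_t)\,dW.\tag{5}$$
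By (A2), Lemma 1 applies to $Y=1+|X|^2$ with $\alpha=2a_1$, $\beta=2a_2$, $h=C(N^{-1}+|v|+\varepsilon)$ and $k=C\varepsilon$. Here $\max(1,\|X_t\|^2)\le N\le1+\|X_t\|^2$. So there are $R_0\ge1$ and $\varepsilon_0\in(0,1]$ such that, for $0\le\varepsilon\le\varepsilon_0$,
$$\text{drift of }F\le-c+C1_{\{F\le R_0\}}+C|v|^2,\qquad d\langle F\rangle\le C\varepsilon\,dt.\tag{6}$$
In particular, the unique local solutions given by (A1) do not explode, and (1) defines a Feller process on $C_r$.

**Lemma 2.** For $\varepsilon=0$ and $v\in L^2$, solutions of (5) are bounded forward in time. Each $\mathcal B_M$ is uniformly bounded and uniformly equicontinuous.

*Proof.* Integrate (6) from the last time in $[s,t]$ at which $F\le R_0$, or from $s$ if there is no such time. This gives
$$F(t)\le\max\{F(s)-c(t-s),R_0\}+C\int_s^t|v|^2.$$
For $x\in\mathcal B_M$, let $s\to-\infty$ to get $F\le R_0+2CM$. The equation then gives $|x(t)-x(s)|\le C_M(|t-s|+|t-s|^{1/2})$. ∎

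Let $X^{[s]}$ be the process that vanishes up to time $s$ and solves (1) afterwards.

**Lemma 3.** After decreasing $\varepsilon_0$, for each $M$ there is a compact $H_M\subset\mathcal X$ such that
$$\mathbb P(X\notin H_M)\le e^{-M/\varepsilon}\qquad(0<\varepsilon\le\varepsilon_0)$$
whenever $X$ is a stationary solution or some $X^{[s]}$. Stationary solutions exist for these $\varepsilon$.

*Proof.* Put $p=c/(C\varepsilon)$ with $C$ from (6). Decrease $\varepsilon_0$ so that $p\ge\max(1,2/\gamma)$. The drift of $e^{pF}$ is at most $-\frac{pc}2e^{pF}+pCe^{pR_0}$. By localisation and Fatou's lemma,
$$\mathbb E[e^{pF(t)}\mid\mathcal F_s]\le e^{-pc(t-s)/2}e^{pF(s)}+(2C/c)e^{pR_0}.$$
For $X^{[s]}$ we have $F(s)\le R_0$. For a stationary solution, apply conditional Jensen to $e^{pF(t)}\wedge n$, then let $s\to-\infty$ and $n\to\infty$. In both cases
$$\mathbb E\|X_t\|^{2p}\le C_1^{2p}\quad\text{for all }t,\tag{7}$$
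with $C_1$ independent of $\varepsilon$.

For $k\in\mathbb Z$ put $R_k'=R(1+|k|)^{\gamma/2}$. For large $R=R(M)$,
$$\sum_k\mathbb P(\|X_k\|>R_k')\le(C_1/R)^{2p}\sum_k(1+|k|)^{-2}\le\tfrac12e^{-M/\varepsilon}.$$
If $\|X_k\|\le R_k'$, the coefficients are bounded on $[k-1,k]$ by a constant $B_k$. Cut this interval into $n\ge2jB_k$ equal parts. Consider the event that $\|X_k\|\le R_k'$ and that, on some part, $X$ moves more than $1/j$ from its initial value. By the exponential martingale inequality, its probability is at most
$$2dn\exp\big(-n/(8dj^2B_k^2\varepsilon)\big).$$
Choose $n=n(k,j)$ so that these bounds sum, over $k\in\mathbb Z$ and $j\ge1$, to at most $\frac12e^{-M/\varepsilon}$ for all $\varepsilon\le1$. The paths avoiding all these exceptional events form a precompact subset of $\mathcal X$, by Arzelà–Ascoli.

For fixed $\varepsilon$, the laws of $X_0^{[-t]}$, $t\ge0$, are therefore tight in $C_r$. The Krylov–Bogoliubov theorem gives an invariant measure, and hence a stationary solution. ∎

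## 4. Subsequential rate functions

**Lemma 4.** (a) For $\varepsilon=0$, the solution of (5) on $[0,T]$ is sequentially continuous in $(X_0,v)\in C_r\times L^2_{\rm weak}$. Consequently $S_{[-T,0]}$ is lower semicontinuous on $C_r$, and $\mathcal B_M$ and $\mathcal K_M$ are compact.

(b) For bounded continuous $h$ on $C_r$, as $\varepsilon\to0$,
$$g_\varepsilon(\xi):=-\varepsilon\log\mathbb E_\xi e^{-h(X_T)/\varepsilon}\ \longrightarrow\ g(\xi):=\inf_{x_0=\xi}\{h(x_T)+S_{[0,T]}(x)\}$$
uniformly on compact sets, and $g$ is continuous.

*Proof.* Let $\xi_n\to\xi$ and $0\le\varepsilon_n\to0$. Let $v_n$ be predictable controls with $\int_0^T|v_n|^2\le M$ that converge in law to $v$ for the weak topology. Let $X^n$ be the corresponding solutions of (5).

By (6), $\sup_{0\le t\le T}\|X^n_t\|$ is bounded by a fixed constant with probability tending to one. So the stochastic integral term tends to zero uniformly in probability, and the $X^n|_{[0,T]}$ are tight. The map
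$$(\xi,x|_{[0,T]},v)\mapsto\int_0^\cdot(b(x_s)+\sigma(x_s)v)\,ds$$
is continuous when $v$ ranges over a ball with the weak topology. Hence every limit point solves the noiseless controlled equation. That equation has a unique solution by Gronwall's lemma, so $X^n_T$ converges in law to its time-$T$ segment.

Taking $\varepsilon_n=0$ and using Lemma 2 gives (a).

The Budhiraja–Dupuis criterion [11, Theorem 4.4] states that this convergence, together with compactness of the set of noiseless outputs of bounded energy, implies the Laplace principle with the minimal energy as rate. Thus $g_{\varepsilon_n}(\xi_n)\to g(\xi)$ for all such sequences, which gives (b). ∎

An exponentially tight sequence of laws on a Polish space has a subsequence satisfying an LDP with a good rate function [12, Lemma 4.1.23]. By Lemma 3 this applies to $X^{\varepsilon_n}$. Fix such a subsequence and let $J$ be its rate function. If $J$ does not depend on the subsequence, the full LDP follows.

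By stationarity and the contraction principle,
$$V(\phi)=\inf\{J(x):x_t=\phi\}$$
is the good rate function of the invariant measures and does not depend on $t$.

**Lemma 5.** For $x\in\mathcal X$ and $s\le t$,
$$V(x_t)=V(x_s)+S_{[s,t]}(x),\qquad J(x)=\lim_{t\to\infty}V(x_t).\tag{8}$$
In particular $J\ge S$, and $J=\infty$ off $\mathcal B$.

*Proof.* Stationarity gives $\mathbb Ee^{-h(X_0^\varepsilon)/\varepsilon}=\mathbb Ee^{-g_\varepsilon(X_0^\varepsilon)/\varepsilon}$. By Lemma 4(b), exponential tightness and Varadhan's lemma, $\inf(h+V)=\inf(g+V)$. A segment records its whole past, so this reads
$$\inf_\psi\{h(\psi)+V(\psi)\}=\inf_\psi\{h(\psi)+V(\psi_{-T})+S_{[-T,0]}(\psi)\}.$$
A nonnegative lower semicontinuous function is determined by these infima: take $h=k\min(1,k\|\cdot-\psi_*\|)$ and let $k\to\infty$. This proves the first identity.

Next, $V(x_t)$ is nondecreasing and at most $J(x)$. Suppose its limit $l$ is finite. There are $y^n$ equal to $x$ on $(-\infty,n]$ with $J(y^n)\le l$. They lie in a compact set, so they converge to $x$. Hence $J(x)\le l$.

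Finally, if $J(x)<\infty$, all $x_t$ lie in one compact level set of $V$. So $x$ is bounded. ∎

## 5. Proof of Theorem C

**(a)** It remains to show $J\le S$ on $\mathcal B$. The good rate function $J$ has a zero $y$. By Lemma 5, $y\in\mathcal B_0$ and $V(y_t)=0$ for all $t$.

Let $x\in\mathcal B$ have optimal control $v$. Let $x^n$ equal $y$ up to time $-n$ and be driven by $v$ afterwards. By (8), $J(x^n)\le S(x)$. A subsequence therefore converges in $\mathcal X$ to an element of $\mathcal B$. By Lemma 4(a), the limit is driven by $v$ on all of $\mathbb R$, so it equals $x$. Hence $J(x)\le S(x)$.

**(b)** By dominated convergence, we can choose $\rho\in(0,r]$ with $a_2:=\lambda_2\mu_1^{(2\rho)}<\lambda_1$. Work in $C_\rho\subset C_r$. This does not change $\mathcal X$, $\mathcal B$ or $S$. Since $\int|\Delta|^2d\mu_i\le\mu_i^{(2\rho)}\|\Delta\|_\rho^2$, assumption (H) and Young's inequality give (A1) and (A2) on $C_\rho$.

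Let $X,X'$ solve (5) with the same noise and control. Put $Y=|X-X'|^2$, so that $N(t)=\|X_t-X_t'\|_\rho^2$. If $N(s)=0$, the solutions agree from then on. Otherwise Lemma 1 applies with $\alpha=2\lambda_1$, $\beta=2a_2$, $h=C(|v|+\varepsilon)$ and $k=C\varepsilon$. For small $\varepsilon$, the drift of $F$ is then at most $-2c+C|v|^2$.

For $\varepsilon=0$ this gives
$$N(t)\le e^{1+C\int|v|^2}e^{-2c(t-s)}N(s).$$
Letting $s\to-\infty$ proves the uniqueness hypothesis of (a).

For $v=0$ and small $\varepsilon$, $e^{F+ct}$ is a local supermartingale. Hence
$$\mathbb E\|X_t-X_t'\|_\rho^2\le e^{1-c(t-s)}\,\mathbb E\|X_s-X_s'\|_\rho^2.\tag{9}$$
By (7) and (9), $X_t^{[s]}$ converges in $L^2(\Omega;C_\rho)$ as $s\to-\infty$, for every $t$. The limit solves (1), and it inherits adaptedness and shift covariance. So it is a strong stationary solution, and (a) applies to it.

Any solution with $\sup_t\mathbb E\|X_t\|_r^2<\infty$ also lies in $C_\rho$, with bounded second moments. Indeed,
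$$\|X_t\|_\rho^2\le e^{2r}\sum_{k\ge0}e^{-2\rho k}\|X_{t-k}\|_r^2,$$
and the series has bounded expectation. Uniqueness now follows from (9) as $s\to-\infty$. ∎

## 6. Proof of Theorem A

Assume (N). Exact controllability is replaced by the following lemma, a deterministic version of asymptotic coupling [13].

**Lemma 6 (shadowing).** For each $M$ there is $C_M$ with the following property. Given $x\in\mathcal B_M$ and $\phi\in\mathcal K_M$, there is $y\in\mathcal B$ with $y_0=\phi$ such that, for all $t\ge0$,
$$\|y_t-x_t\|=e^{-rt}\|\phi-x_0\|,\qquad\sqrt{S_{[0,t]}(y)}\le\sqrt{S_{[0,t]}(x)}+C_M\|\phi-x_0\|.$$

*Proof.* Put $y_0=\phi$ and $y(t)=x(t)+e^{-rt}(\phi(0)-x(0))$ for $t\ge0$. The first identity is immediate.

By Lemma 2, all these $y$ are uniformly bounded and uniformly equicontinuous. Their segments therefore lie in one compact set, on which $\sigma^+=\sigma^\top(\sigma\sigma^\top)^{-1}$ is bounded. If $v$ is the optimal control of $x$, then $y$ is driven by
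$$v'=v+\sigma^+(y_t)\big[(\sigma(x_t)-\sigma(y_t))v+b(x_t)-b(y_t)+\dot y-\dot x\big].$$
Thus $|v'-v|\le C\|\phi-x_0\|e^{-rt}(1+|v|)$. Take $L^2$ norms. ∎

**Lemma 7.**

(i) Let $\phi,\psi\in\mathcal K$ and $x^n\in\mathcal B_M$. Suppose that $t_n-s_n\to\infty$, $x^n_{s_n}\to\phi'$ and $x^n_{t_n}\to\psi$. Then
$$\sqrt{Q(\phi,\psi)}\le\liminf_n\sqrt{S_{[s_n,t_n]}(x^n)}+C_M\|\phi-\phi'\|.$$

(ii) $Q$ is bounded and lower semicontinuous, and it satisfies the triangle inequality. The set $\mathcal A$ is compact, and
$$\varrho(a,a')\le C\|a-a'\|^2\qquad(a,a'\in\mathcal A).\tag{10}$$
Hence $\mathcal M$ is compact, and $Q$ descends to a continuous function on $\mathcal M^2$.

(iii) For $x\in\mathcal B$, the limit set of $x_t$ as $t\to-\infty$ is nonempty and lies in one class. The same holds as $t\to+\infty$.

(iv) Every class contains a minimal set of the flow.

*Proof.* (i) Start from $\phi$ at time $s_n$ and shadow $x^n$.

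(ii) Apply (i) to a path $x\in\mathcal B_0$ with $x_0=\psi$, taking $t_n=0$. This shows that $Q$ is bounded.

In the definition of $Q$ we may switch off the control after time $T$. So all nearly optimal paths can be taken in one $\mathcal B_M$. By (i), $\sqrt Q$ is then uniformly Lipschitz in its first variable. By definition, $Q$ is lower semicontinuous in its second variable. These facts give joint lower semicontinuity, closedness of $\mathcal A$, and (10).

For the triangle inequality, follow a nearly optimal path from $\phi$ until it is close to $\psi$. Then shadow a nearly optimal path from $\psi$ to the third point.

(iii) The shifts of $x$ lie in a compact set $\mathcal B_M$. Their limits at either end have zero action, by lower semicontinuity. If $a,a'$ lie in the same limit set, apply (i) with $s_n$ and $t_n$ both tending to that end. This gives $Q(a,a')=0$.

(iv) Let $a\in\mathcal A$, and let $x\in\mathcal B_0$ have $x_0=a$. Let $a'$ be a limit point of $x_t$ as $t\to-\infty$. By (i), $Q(a',a)=0$.

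Since $Q(a,a)=0$, there are $y^n$ and $T_n\to\infty$ with $y^n_0=a$, $y^n_{T_n}\to a$ and action tending to zero. Then $y^n_{T_n-t}\to x_{-t}$, so $Q(a,x_{-t})=0$ for all $t\ge0$. By lower semicontinuity, $Q(a,a')=0$. So the class of $a$ contains the backward limit set of $x$. That set is compact and invariant, and therefore contains a minimal set. ∎

### Step 1: the form of the rate function

By (8) and lower semicontinuity,
$$V(\psi)\le V(\phi)+Q(\phi,\psi)\qquad(\phi,\psi\in\mathcal K).$$
Also, $V$ vanishes on the limit sets of any zero of $J$. So $V$ is finite on $\mathcal A$ and descends to a function $w$ on $\mathcal M$ that satisfies the first condition for being balanced.

Let $x\in\mathcal B$, and let $x_{t_n}\to a$ with $t_n\to-\infty$. By (8) and lower semicontinuity,
$$V(x_T)\ge V(a)+S_{(-\infty,T]}(x).$$
Conversely, let $y^n$ start from $a$ at time $t_n$ and shadow $x$. Then $y^n_T\to x_T$, so
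$$V(x_T)\le\liminf_n\big(V(a)+S_{[t_n,T]}(y^n)\big)\le V(a)+S_{(-\infty,T]}(x).$$
Letting $T\to\infty$ gives (4).

### Step 2: balance across cuts

Let $\mathcal M=\mathcal M_1\sqcup\mathcal M_2$ be a partition into nonempty closed sets. Their preimages $\mathcal A_1,\mathcal A_2\subset\mathcal A$ are disjoint and compact. Put $l=\Lambda_w(\mathcal M_1,\mathcal M_2)$. By symmetry it suffices to prove $\Lambda_w(\mathcal M_2,\mathcal M_1)\le l$.

For small $\delta$, the open $\delta$-neighbourhoods $G_i$ of $\mathcal A_i$ in $C_r$ are disjoint. Put $G=G_1\cup G_2$. By (8) and the definition of $Q$, there are $T\ge1/\delta$ and $x$ with
$$x_0\in G_1,\qquad x_T\in G_2,\qquad J(x)\le l+\delta.$$

Let $f_k=1$ if the sequence $X_{kT},X_{(k+1)T},\dots$ visits $G$ and its first visit is in $G_2$. Let $f_k=0$ otherwise. Stationarity gives $\mathbb Ef_0=\mathbb Ef_1$, that is,
$$\mathbb P(f_0=0,f_1=1)=\mathbb P(f_0=1,f_1=0).$$
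Hence, for every $n$,
$$\mathbb P(X_0\in G_1,X_T\in G_2)\le\sum_{k=1}^n\mathbb P(X_0\in\overline{G_2},\,X_{kT}\in\overline{G_1})+\mathbb P(X\in E_n),\tag{11}$$
where $E_n=\{y:y_{kT}\notin G\text{ for }1\le k\le n\}$.

The sets $E_n$ are closed and decreasing. By Lemma 7(iii), their intersection misses $\mathcal B$. Since $J$ has compact level sets, $\inf_{E_n}J\to\infty$. Fix $n$ with $\inf_{E_n}J>l+\delta$.

Apply the large deviation lower bound to the left side of (11) and the upper bound to the right side. We obtain $k\ge1$ and $y$ with
$$y_0\in\overline{G_2},\qquad y_{kT}\in\overline{G_1},\qquad V(y_0)+S_{[0,kT]}(y)\le J(y)\le l+\delta.$$
Let $\delta\to0$. Then $kT\to\infty$, and along a subsequence $y_0\to a'\in\mathcal A_2$ and $y_{kT}\to a\in\mathcal A_1$. Lower semicontinuity and Lemma 7(i) give $w(a')+Q(a',a)\le l$. This proves part (a).

### Step 3: uniqueness

Let $w,w'$ be balanced. Then $u=w-w'$ is Lipschitz on $\mathcal M$. Under (Z), $u(\mathcal M)$ has Lebesgue measure zero.

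Suppose $u$ is not constant. Choose $\theta\in(\min u,\max u)\setminus u(\mathcal M)$. The sets $\mathcal M_1=\{u>\theta\}$ and $\mathcal M_2=\{u<\theta\}$ are compact and partition $\mathcal M$. Therefore
$$\Lambda_w(\mathcal M_1,\mathcal M_2)>\theta+\Lambda_{w'}(\mathcal M_1,\mathcal M_2)=\theta+\Lambda_{w'}(\mathcal M_2,\mathcal M_1)>\Lambda_w(\mathcal M_2,\mathcal M_1).$$
This contradicts the balance of $w$. So $u$ is constant, and $u=0$ because both minima vanish.

### Step 4: the tree formula

Take a tree directed towards $i$, add the edge $i\to j$, and delete the edge leaving $j$. This shows that $T_F(j)\le T_F(i)+Q(i,j)$. Hence $w_F=T_F-\min T_F$ on $F$.

By the Markov chain tree theorem [6, Ch. 6, Lemma 3.1], the chain on $F$ with rates $e^{-kQ(i,j)}$ has stationary weight at $i$ proportional to the sum of $e^{-k\cdot\text{cost}}$ over trees directed towards $i$. Equate its fluxes across a cut and let $k\to\infty$. This shows that $w_F$ balances every partition of $F$.

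The functions $w_{F_n}$ satisfy the first condition for being balanced, so they are uniformly bounded and Lipschitz. The two parts of a closed partition of $\mathcal M$ are a positive distance apart. So $F_n\cap\mathcal M_i$ is a $\delta_n$-net of $\mathcal M_i$ for large $n$. Every uniform limit point of $w_{F_n}$ is therefore balanced, and equals $w$ by Step 3. ∎

## 7. Proof of Corollary B

**(a)** By Lemma 7(iii) and (iv), all but countably many classes meet $E$. By (10), the image of $E\cap\mathcal A$ in $\mathcal M$ is $\mathcal H^1$-null.

**(b)** We use two theorems of Mallet-Paret and Sell [14] on $\dot x=f(x(t),x(t-1))$.

- The $\omega$-limit set of a bounded solution is a periodic orbit or contains an equilibrium.
- Along a periodic solution, the generalised eigenspace of the Floquet multipliers of any given nonzero modulus has dimension at most two.

By the first, the minimal sets are equilibria and periodic orbits. The equilibria lie on a line. By (a), it suffices to find countably many Lipschitz images of subsets of $\mathbb R$ that together meet every periodic orbit.

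Let $\Phi$ be the semiflow on $C[-1,0]$. Let $p$ be a segment of a nonconstant periodic solution, and let $T_0>1$ be a period. Choose a bounded linear functional $\ell$ with $\ell(\dot p)\neq0$. The map
$$\Theta(\varphi,T)=(\Phi_T\varphi-\varphi,\ \ell(\varphi-p))$$
is $C^1$ near $(p,T_0)$. Its derivative is Fredholm, because the monodromy operator $P$ is compact.

A kernel vector $(\psi,s)$ satisfies $(P-I)\psi=-s\dot p$ and $\ell(\psi)=0$. So $\psi\in\ker(P-I)^2\cap\ker\ell$, and $\psi$ determines $s$. By the second theorem, the kernel has dimension at most one. By Lyapunov–Schmidt reduction, the nearby zeros of $\Theta$ lie on a $C^1$ curve.

Every pair $(\varphi,T)$ near $(p,T_0)$ with $\Phi_T\varphi=\varphi$ becomes such a zero after a small time shift, by the intermediate value theorem. By separability, countably many of these curves meet all periodic orbits.

It remains to check that periodic extension to $C_r$ is locally Lipschitz. For $\tau=s-kT\le0$ with $0\le s<T$, two periodic solutions satisfy
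$$|x(\tau)-x'(\tau)|\le C\|\varphi-\varphi'\|_\infty+Ck|T-T'|.$$
Since $ke^{r\tau}$ is bounded, the claim follows.

**(c)** This is a Sard-type argument; compare [10]. For $d=1$ the minimal sets are equilibria, and (a) applies. Let $d=2$.

Without delay, the action bound in Lemma 6 involves only $|\phi(0)-x(0)|$. So $\varrho(a,a')\le C|a(0)-a'(0)|^2$, and Lebesgue-null sets of positions give $\mathcal H^1$-null sets of classes. By Poincaré–Bendixson, the minimal sets are equilibria and periodic orbits. Each periodic orbit meets the null set $\mathbb Q\times\mathbb R$. It remains to treat the density points of the compact set of equilibria.

At such a point $a$, the Lipschitz function $b$ satisfies $b(z)=o(|z-a|)$. Let $a'$ be another equilibrium. Traverse the segment between $a$ and $a'$ in time $T$, in either direction, and then rest. This gives
$$\varrho(a,a')\le C\big(T^{-1}+T\,o(1)\big)|a-a'|^2\qquad(a'\to a).$$
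Hence $\varrho(a,a')=o(|a-a'|^2)$.

For each $\kappa>0$, the density points are thus an increasing union of sets on which $\varrho(a,a')\le\kappa|a-a'|^2$ whenever $|a-a'|\le1/j$. Covering by small squares shows that their image has $\mathcal H^1$-measure at most $C\kappa$. Let $\kappa\to0$. ∎

## 8. Proof of Theorem D

Notation in this section is independent of the preceding ones. We construct an arc of equilibria and push the process towards opposite ends of it at different scales. The first lemma is a variant of Whitney's example [15].

**Lemma 8.** There are an arc $\Gamma\subset\mathbb R^3$ and functions $D,U$ with globally Lipschitz gradients such that:

1. $D\ge0$, $\{D=0\}=\{\nabla D=0\}=\Gamma$, and $\nabla D(z)=2z+O(1)$;
2. $U$ has compact support and is nondecreasing along $\Gamma$, from $0$ to $1$;
3. $|\nabla U|\le C|\nabla D|$.

*Proof.* Write $z=(s,y)\in\mathbb R\times\mathbb R^2$, and let $B$ be the closed unit ball. Take $N$ large and put $\lambda=N^{-1/2}$. The interior of $B$ contains $N$ disjoint closed balls $f_i'(B)$ of radius $\lambda$. It also contains $N$ disjoint closed balls $f_i(B)$ of radius $\lambda^4$ centred on the $s$-axis. Here $f_i,f_i'$ are homotheties with positive ratios.

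Let $K$ and $K'$ be the self-similar Cantor sets of $(f_i)$ and $(f_i')$. The natural probability measure $\mathfrak m$ on $K$ gives mass $\asymp t^{1/2}$ to balls of radius $t\le2$ centred in $K$.

*A straight model.* Let $H(s)=\mathfrak m((-\infty,s])$, a $\frac12$-Hölder function. Let $\varphi$ be a smooth probability density supported in $[-1,1]$. Let $\vartheta\in C_c^\infty$ equal $1$ near $\{|z|\le2\}$. Define
$$D_0(z)=\int\frac{|y|^2}{|y|^2+(s-\zeta)^2}\,\mathfrak m(d\zeta)+(|z|-1)_+^2,\qquad U_0(z)=\vartheta(z)\int H(s+t|y|)\varphi(t)\,dt.$$
Put $\delta(z)=\operatorname{dist}(z,K)$. On $B\setminus K$, both $u=D_0$ and $u=U_0$ satisfy
$$|\nabla^ju|\le C\delta^{1/2-j}\quad(j=1,2),\qquad|u(z)-u(\zeta)|\le C|z-\zeta|^{1/2}\quad(\zeta\in K).\tag{12}$$
For $D_0$, this follows from $\int|z-\zeta|^{-j}\mathfrak m(d\zeta)\le C\delta^{1/2-j}$. For $|z|\le2$, the function $U_0$ is locally constant where $|y|<\operatorname{dist}(s,K)$. Elsewhere $|y|\asymp\delta$, and the usual mollifier estimate gives $|\nabla^jU_0|\le C|y|^{1/2-j}$.

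Next,
$$y\cdot\nabla_yD_0\ge2\int\frac{|y|^2(s-\zeta)^2}{(|y|^2+(s-\zeta)^2)^2}\,\mathfrak m(d\zeta).$$
This is positive for $y\ne0$. Also $\nabla D_0\ne0$ on the axis outside $B$.

Suppose that $|z|\le2$ and $|y|\ge\operatorname{dist}(s,K)$, with $y\neq0$. For a small fixed $\kappa$, the set $\{\kappa|y|\le|s-\zeta|\le2|y|\}$ has mass at least $c|y|^{1/2}$. Hence $|\nabla D_0|\ge c|y|^{-1/2}$ there. Using compactness on the rest of the support of $\vartheta$, we obtain $|\nabla U_0|\le C|\nabla D_0|$ off $K$.

*Bending the axis.* One family of balls can be deformed into the other inside $B$ by shrinking, moving and expanding. By isotopy extension, there is a smooth diffeomorphism $h$ of $B$ that is the identity near $\partial B$ and equals $f_i\circ(f_i')^{-1}$ near $f_i'(B)$.

Let $P=B\setminus\bigcup_i\operatorname{int}f_i'(B)$. For each word $w$ of length $k\ge0$, define
$$\Psi=f_w\circ h\circ(f_w')^{-1}\quad\text{on }f_w'(P).$$
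Let $\Psi$ be the identity outside $B$. These definitions agree near common boundaries. They extend to a homeomorphism of $\mathbb R^3$ that maps $f_w'(B)$ onto $f_w(B)$ and is a diffeomorphism off $K'$.

On $f_w'(P)$ we have $\operatorname{dist}(\cdot,K')\asymp\lambda^k$ and $\delta\circ\Psi\asymp\lambda^{4k}$. All singular values of $\nabla\Psi$ are $\asymp\lambda^{3k}$ there, and $|\nabla^2\Psi|\le C\lambda^{2k}$.

Put $D=D_0\circ\Psi$, $U=U_0\circ\Psi$ and $\Gamma=\Psi^{-1}([-1,1]\times\{0\})$. By (12) and the chain rule, on $B\setminus K'$ both functions have bounded Hessian and gradient $O(\operatorname{dist}(\cdot,K'))$.

Their oscillation on $f_w'(B)$ is $O(\lambda^{2k})$. This ball contains a ball of radius $c\lambda^k$ around each of its points in $K'$. So both functions are differentiable on $K'$ with zero gradient.

The gradients are globally Lipschitz: use the Hessian bound on segments that miss $K'$, and the gradient bound on segments that meet it. Property 3 survives composition because the singular values of $\nabla\Psi$ are comparable. Properties 1 and 2 follow from the straight model. ∎

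Fix $\eta>0$ with $\eta|\nabla U|\le|\nabla D|/32$. Call $\chi\in C^1(0,\infty)$ *admissible* if $|\chi|\le1$ and $|t\chi'(t)|\le1$. Put
$$b_\chi=-\nabla D-\eta\,\chi(D)\nabla U,\qquad b_\chi=0\ \text{ on }\Gamma.$$
Since $D\ge0$ has a Lipschitz gradient, $|\nabla D|^2\le CD$. So $b_\chi$ has bounded derivative off $\Gamma$. It is also $O(\operatorname{dist}(\cdot,\Gamma))$, and hence globally Lipschitz. Moreover $b_\chi=-2z+O(1)$ uniformly in $\chi$.

Let $\nu_\varepsilon^\chi$ be the unique invariant probability of this elliptic diffusion. Put $E_+=\{U\ge1/3\}$ and $E_-=\{U\le2/3\}$.

**Lemma 9.** If $\chi$ is admissible and equals $\pm1$ on some interval $(0,\delta]$, then $\nu^\chi_\varepsilon(E_\pm)<e^{-\eta/(4\varepsilon)}$ for all small $\varepsilon$.

*Proof.* Let $G=D\pm\eta U$, and let $\pi$ be the probability measure proportional to $e^{-2G/\varepsilon}dz$. Write $\|\cdot\|_2$ for the norm of $L^2(\pi)$, and put $\mathcal L=\Delta-\frac2\varepsilon\nabla G\cdot\nabla$. Then $b_\chi=-\nabla G+\ell$, where $\ell$ is bounded and
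$$|\ell|\le\tfrac1{16}|\nabla D|\,1_{\{D\ge\delta\}}.$$

All critical points of $G$ lie on $\Gamma$. Each component of $\{G<t\}$ contains a local minimum, and so meets $\Gamma$. Since $G$ is monotone along $\Gamma$, every set $\{G<t\}$ is connected.

*A Hardy inequality.* Let $f=1+e^{(D-\delta/2)/\varepsilon}$. Almost everywhere, for small $\varepsilon$,
$$-\frac{\mathcal Lf}f\ge\frac{f-1}f\Big(\frac{15|\nabla D|^2}{16\varepsilon^2}-\frac C\varepsilon\Big)\ge\frac{|\nabla D|^2}{4\varepsilon^2}1_{\{D\ge\delta\}}-e^{-\delta/(5\varepsilon)}1_{\{D\le\delta\}}.$$
The last step uses that $|\nabla D|$ is bounded below on $\{D\ge\delta/4\}$. Integration by parts gives $\int(-\mathcal Lf/f)g^2d\pi\le\|\nabla g\|_2^2$. So for $g\in H^1(\pi)$,
$$\frac1{4\varepsilon^2}\int_{D\ge\delta}|\nabla D|^2g^2\,d\pi\le\|\nabla g\|_2^2+e^{-\delta/(5\varepsilon)}\int_{D\le\delta}g^2\,d\pi.\tag{13}$$

*A Poincaré inequality* (compare [16]). Fix $\kappa>0$ and a closed ball $B_0\subset\{G<\min G+\kappa\}$. Each $z$ has a small ball $B_z$ around it on which $G>G(z)-\kappa$. By connectedness, we may arrange that $B_z$ and $B_0$ lie in one bounded smooth connected subdomain of $\{G<G(z)+\kappa\}$. If $\int_{B_0}g\,dz=0$, the unweighted Poincaré inequality on that subdomain gives
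$$\int_{B_z}g^2d\pi\le C_{z,\kappa}e^{4\kappa/\varepsilon}\|\nabla g\|_2^2.$$
Cover $\{D\le\delta\}$ by finitely many $B_z$, and use (13) on its complement. We obtain
$$\operatorname{Var}_\pi g\le C_\kappa e^{4\kappa/\varepsilon}\|\nabla g\|_2^2\qquad\text{for every }\kappa>0.\tag{14}$$

*The invariant density.* Suppose $\int g\,d\pi=0$ and $\varepsilon$ is small. By (14), the right side of (13) is at most $2\|\nabla g\|_2^2$. Hence $\|\frac2\varepsilon g\ell\|_2\le\frac12\|\nabla g\|_2$. By Lax–Milgram, there is a mean-zero $g\in H^1(\pi)$ with
$$\int\Big(\nabla g-\frac2\varepsilon g\ell\Big)\cdot\nabla\psi\,d\pi=\frac2\varepsilon\int\ell\cdot\nabla\psi\,d\pi\qquad\text{for all }\psi\in H^1(\pi),$$
and $\|\nabla g\|_2\le\frac4\varepsilon\|\ell\|_2$.

The field $\ell$ vanishes near the minimisers of $G$, so $\|\ell\|_2$ is exponentially small in $1/\varepsilon$. By (14) with small $\kappa$, $\|g\|_2\to0$.

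The displayed equation says that $(1+g)\pi$ annihilates $\frac\varepsilon2\Delta\psi+b_\chi\cdot\nabla\psi$ for all $\psi\in C_c^\infty$. For a Lipschitz drift and constant diffusion matrix, $C_c^\infty$ is a core for the generator [17, Theorem 8.2.5]. So this signed measure of total mass one is invariant. Its positive and negative parts are then invariant too. By uniqueness, it equals $\nu_\varepsilon^\chi$.

Finally, $G\ge\min G+\eta/3$ on $E_\pm$. By Cauchy–Schwarz and Laplace's method,
$$\nu^\chi_\varepsilon(E_\pm)\le2\pi(E_\pm)^{1/2}\le e^{-(\eta/3-o(1))/\varepsilon}.\qquad∎$$

*Conclusion of the proof.* Fix $\varepsilon$. Changing $\chi$ only on $(0,t)$ changes $b_\chi$ uniformly by $O(\sqrt t)$. The invariant measures are uniformly tight, and they are unique. So they depend weakly continuously on such changes. Since $E_\pm$ are closed, the strict inequality of Lemma 9 persists at this $\varepsilon$ under every admissible change on a sufficiently small interval $(0,t)$.

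Write $E_n=E_+$ for even $n$ and $E_n=E_-$ for odd $n$. Start from $\chi_1\equiv-1$. Suppose $\chi_n$ is admissible and equals $(-1)^n$ near $0$. Choose $\varepsilon_n<1/n$ by Lemma 9. Then choose $t_n>0$, with $t_n<t_{n-1}/2$ and $t_0=1$, such that
$$\nu^\chi_{\varepsilon_n}(E_n)<e^{-\eta/(4\varepsilon_n)}\tag{15}$$
for every admissible $\chi$ equal to $\chi_n$ on $[t_n,\infty)$. Since $\int_0^{t_n}dt/t=\infty$, one such function equals $(-1)^{n+1}$ near $0$. Call it $\chi_{n+1}$.

The limit $\chi=\lim\chi_n$ is admissible and satisfies (15) for every $n$.

Suppose $\nu^\chi_\varepsilon$ satisfied an LDP with rate function $I$. The lower bound and (15) would give $I\ge\eta/4$ on both open sets $\{U>1/3\}$ and $\{U<2/3\}$. These sets cover $\mathbb R^3$. This contradicts the upper bound applied to $\mathbb R^3$. ∎

The drift constructed here is only Lipschitz. I do not know whether a smooth counterexample exists.

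## References

1. Y. Liu, B. Tang, *Large deviation principle for the stationary solutions of stochastic functional differential equations with infinite delay*, arXiv:2501.07325.
2. Y. Liu, B. Tang, R. Zhang, *Large deviation principles for the stationary solutions and invariant measures of a class of SPDE with locally monotone coefficients*, arXiv:2604.22461.
3. B. Wang, L. Yang, *Large deviations of invariant measures of fractional reaction-diffusion equations driven by multiplicative noise on $\mathbb R^n$*, arXiv:2610.17491.
4. R. Bai, C. Feng, H. Zhao, *Variational exponential estimates and stationary large deviations for SPDEs*, arXiv:2611.05830.
5. R. Liu, K. Lu, L. Shi, B. Wang, *Exponential mixing and Freidlin–Wentzell large deviation principle for Markov cocycles*, arXiv:2607.06242.
6. M. Freidlin, A. Wentzell, *Random Perturbations of Dynamical Systems*, 3rd ed., Springer, 2012.
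7. Y. Gao, J.-G. Liu, arXiv:2208.11860; Y. Gao, Y. Han, arXiv:2611.03292.
8. D. Martirosyan, *Large deviations for stationary measures of stochastic nonlinear wave equation with smooth white noise*, arXiv:1502.04964.
9. A. Puhalskii, *Large deviation limits of invariant measures*, arXiv:2006.16456.
10. A. Fathi, A. Figalli, L. Rifford, *On the Hausdorff dimension of the Mather quotient*, Comm. Pure Appl. Math. 62 (2009).
11. A. Budhiraja, P. Dupuis, *A variational representation for positive functionals of infinite dimensional Brownian motion*, Probab. Math. Statist. 20 (2000).
12. A. Dembo, O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer, 1998.
13. M. Hairer, J. Mattingly, M. Scheutzow, *Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations*, Probab. Theory Related Fields 149 (2011).
14. J. Mallet-Paret, G. Sell, *Systems of differential delay equations: Floquet multipliers and discrete Lyapunov functions*, and *The Poincaré–Bendixson theorem for monotone cyclic feedback systems with delay*, J. Differential Equations 125 (1996).
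15. H. Whitney, *A function not constant on a connected set of critical points*, Duke Math. J. 1 (1935).
16. R. Holley, S. Kusuoka, D. Stroock, *Asymptotics of the spectral gap with applications to the theory of simulated annealing*, J. Funct. Anal. 83 (1989).
17. S. Ethier, T. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.
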